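\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\ok}{\mathrm{ok}}

\begin{document}

\title{Collapsing Quantifier Alternation when\\ Variables are Separated by Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the hereditary classes of graphs on which the quantifier alternation hierarchy of first-order logic collapses.
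The criterion is the \emph{rank} of the class, the largest depth of trees that can be transduced from it.
On a hereditary class of rank $d$ every formula is equivalent to a $\Sigma_{d+2}$ formula, while for $d \geq 1$ some sentence is not equivalent to any $\Sigma_d$ sentence.
On a hereditary class of infinite rank the hierarchy does not collapse.
This answers a question left open by Gajarsk\'y, Pilipczuk, Soko\l{}owski, Stamoulis, and Toru\'nczyk, who characterized the collapse for classes closed under subgraphs.
The underlying principle is a semantic form of the separation of variables: once finitely many vertices have been guessed, the atom linking two distant variables depends only on their individual fingerprints.
\end{abstract}

\section{Introduction}

The number of quantifier alternations is one of the oldest measures by which first-order formulas are classified.
The resulting hierarchy is strict on finite graphs \cite{CH82} and on words \cite{BK78,Tho82}.
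On simpler structures it collapses.
The prefix $\exists^*\forall^*$ suffices for monadic formulas, and locality \cite{Gai82} bounds the number of alternations needed on graphs of bounded degree.
Where is the boundary?
Gajarsk\'y, Pilipczuk, Soko\l{}owski, Stamoulis, and Toru\'nczyk \cite{GPSST24} located it for graph classes that are closed under subgraphs: the hierarchy collapses exactly when the class has bounded \emph{tree rank}.
This collapse underlies their model-checking algorithm with elementary dependence on the formula.
As the counterpart of tree rank for dense graphs they proposed the \emph{rank}, defined by transductions.
They left open whether it governs the collapse on \emph{hereditary} classes, those closed under induced subgraphs.
To the best of our knowledge the question has remained open since.

We answer it affirmatively, by an argument that resembles an idea of Sturm, Voigt, and Weidenbach \cite{SVW16}.
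They showed that quantifier blocks can be transposed if their variables never meet in an atom, although both may meet a leading block of existential variables.
The reason is that one side sees only a finite \emph{fingerprint} of the other.
We obtain such a separation from the graph rather than from the syntax.
A leading existential block guesses a few vertices, and the fingerprint of a vertex records how it is attached to them.
Complementing the edges between suitable fingerprint classes, a \emph{flip}, separates the variables that are far apart in the resulting graph.
Variables that remain close lie in a ball of smaller rank, where the step is repeated.
In detail, we prove the following.
\begin{enumerate}[label=(\roman*)]
\item Each round of separation costs one quantifier alternation, provided that its success can be checked by a universal sentence (Section~\ref{sec:sep}).
\item On every class of rank $d$, a total of $d$ such rounds suffices. Hence every formula, even with additional unary predicates, is equivalent to a $\Sigma_{d+2}$ formula (Theorem~\ref{thm:main}(a)).
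\item The rank is determined by two kinds of induced patterns, half-graphs and \emph{nests} (Theorem~\ref{thm:rank}).
\item On every hereditary class of rank at least $d \geq 1$, some sentence in the pure language of graphs is not equivalent to a $\Sigma_d$ sentence (Theorem~\ref{thm:main}(b)). So the rank determines the level of the collapse up to one, and Example~\ref{ex:tight} shows that both values occur.
\end{enumerate}
Section~\ref{sec:related} compares the results with earlier work and lists what remains open.

\section{Preliminaries}

Graphs are simple, undirected, and nonempty.
We write $E(u,v) \in \{0,1\}$ for adjacency, $G[A]$ for the subgraph induced by $A$, and $B^G_r(v)$ for the set of vertices at distance at most $r$ from $v$.
A \emph{graph class} $\C$ is a nonempty class of finite graphs; infinite graphs occur only as tools.
A \emph{coloring} of a graph is an expansion by finitely many unary predicates, called colors.

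A formula is $\Sigma_n$ if it is logically equivalent to a prenex formula with $n$ alternating, possibly empty, quantifier blocks of which the first is existential.
Its negation is $\Pi_n$.
Boolean combinations of $\Sigma_n$ formulas are $\Sigma_{n+1}$.
For $n \geq 1$, relativizing the quantifiers to a set defined by a $\Sigma_1$ formula preserves both $\Sigma_n$ and $\Pi_n$.
A \emph{universal sentence} is a $\Pi_1$ sentence without colors.
Such sentences are inherited by induced subgraphs.
The hierarchy \emph{collapses to $\Sigma_n$} on $\C$ if every formula is equivalent on $\C$ to a $\Sigma_n$ formula.

A \emph{half-graph of order $n$} in $G$ consists of distinct vertices $a_1, \ldots, a_n, b_1, \ldots, b_n$ with $E(a_i,b_j) = 1$ exactly when $i \leq j$.
A graph or a class is \emph{edge-stable} if the order of its half-graphs is bounded.

We identify $[m]^d$, where $[m] = \{1,\ldots,m\}$, with the leaves of the complete $m$-ary tree of depth $d$.
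The root has depth $0$.
We write $\lambda|j$ for the ancestor of $\lambda$ at depth $j$, and $|\lambda \wedge \mu|$ for the depth of the lowest common ancestor of two nodes.

The next three lemmas are standard.
In the first, the bounds given by the usual proofs do not depend on the number of colors.

\begin{lemma}[Gaifman \cite{Gai82}, see \cite{EF95}]\label{lem:gaifman}
For every $q$ there are $\rho$ and $q'$ with the following property.
On colored graphs, every formula $\varphi(\bar x)$ of quantifier rank at most $q$ with at most two free variables is equivalent to a Boolean combination of formulas of quantifier rank at most $q'$ evaluated in the $\rho$-neighborhood of $\bar x$, and of sentences
\begin{equation}\label{eq:basic}
\exists x_1 \ldots x_n.\ \bigwedge_{i<j} \dist(x_i,x_j) > 2\rho' \ \wedge\ \bigwedge_i \psi(x_i).
\end{equation}
Here $\rho' \leq \rho$, and $\psi$ has quantifier rank at most $q'$ and is evaluated in the ball of radius $\rho'$ around its argument.
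If $\varphi$ is a sentence, only sentences of the form \eqref{eq:basic} occur.
\end{lemma}

\begin{lemma}[Ramsey's theorem for trees]\label{lem:ramsey}
For all $d,m,c$ there is $m^*$ such that, whenever the lexicographically ordered pairs $\lambda \leq \mu$ of $[m^*]^d$ are labeled with $c$ labels, there is a complete $m$-ary subtree of depth $d$ on whose leaves the label depends only on $|\lambda \wedge \mu|$.
\end{lemma}
\begin{proof}
The product Ramsey theorem \cite{GRS90} yields sets $I_1, \ldots, I_d$ of size $m^d$ such that on $I_1 \times \cdots \times I_d$ the label depends only on the coordinatewise comparisons of $\lambda$ and $\mu$.
Take a subtree whose nodes of depth $j$, listed lexicographically, end in strictly increasing elements of $I_j$.
\end{proof}

\begin{lemma}[see \cite{Pil96,TZ12}]\label{lem:mt}
Let $M$ be a graph and let $N$ be an $(|M|+\aleph_0)^+$-saturated elementary extension.
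\begin{enumerate}[label=(\roman*)]
\item Every countable tuple $\bar c$ in $N$ has \emph{coheir copies} $\bar c^{\,1}, \bar c^{\,2}, \ldots$ in $N$. They have the same type over $M$ as $\bar c$, and every formula with parameters from $M$ and $\bar c^{\,1}, \ldots, \bar c^{\,l-1}$ that holds of a finite part of $\bar c^{\,l}$ has a solution in $M$.
\item If $M$ is edge-stable and $u \in N$, then there is a Boolean combination $\delta_u(x)$ of formulas $E(m,x)$, $m \in M$, that agrees with $E(u,x)$ for all $x \in M$.
\end{enumerate}
\end{lemma}

\section{Separation by Flips and Transposition of Quantifier Blocks}\label{sec:sep}

A \emph{$k$-flip} of $G$ is given by a partition of the vertices into at most $k$ parts and a symmetric relation on the parts, its \emph{table}.
It is the graph obtained by complementing the adjacency of all distinct vertices whose parts are related.
For a finite set $S$ of vertices, the \emph{fingerprint} of $v$ over $S$ records which elements of $S$ are adjacent to $v$ and which are equal to $v$.
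An \emph{$S$-class} consists of all vertices with a given fingerprint, and an \emph{$S$-flip} is a flip whose parts are the $S$-classes.
Every $S$-flip is an $S'$-flip for all finite $S' \supseteq S$.
Some $\{v\}$-flip isolates $v$.

If distinct vertices $x$ and $y$ are not adjacent in an $S$-flip, then $E(x,y)$ can be read off from their fingerprints.
On such pairs the atom is therefore equivalent to a formula in which $x$ and $y$ are separated in the sense of \cite{SVW16}, sharing only the parameters $S$.
The following definition iterates this separation.

\begin{definition}[Certificates]
A universal sentence $\alpha$ is a \emph{$(0,r)$-certificate} if its models have bounded size.
It is a \emph{$(d+1,r)$-certificate} if there are $k$ and a $(d,r)$-certificate $\alpha'$ such that every model $G$ of $\alpha$ satisfies the first-order sentence
\[
\sep_{k,\alpha'}: \quad \text{there is an $S$-flip $F$ with $|S| \leq k$ such that $G[B_r^F(v)] \models \alpha'$ for all $v$.}
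\]
\end{definition}

By induction on $d$, a disjunction of $(d,r)$-certificates is a $(d,r)$-certificate, and a $(d,r)$-certificate is a $(d,r')$-certificate for all $r' \leq r$.

\begin{example}
For every $r$, the sentence ``there is at most one vertex'' is a $(0,r)$-certificate, and so ``there is no edge'' is a $(1,r)$-certificate.
The sentence ``non-adjacency is transitive'' defines the complete multipartite graphs and is a $(2,r)$-certificate.
Indeed, after all edges are complemented, every ball is an independent set of the original graph.
\end{example}

\begin{proposition}\label{prop:collapse}
For all $d$ and $q$ there is $r$ with the following property.
If $\alpha$ is a $(d,r)$-certificate, then every sentence $\varphi$ of quantifier rank at most $q$, with any number of colors, is equivalent to a $\Sigma_{d+2}$ sentence on the colorings of models of $\alpha$.
\end{proposition}
\begin{proof}
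We use induction on $d$.
For $d = 0$ the models have bounded size, and $\varphi$ is equivalent to a disjunction of $\exists^*\forall$ sentences, each describing one colored graph up to isomorphism.

Let $d \geq 1$ and take $\rho, q'$ from Lemma~\ref{lem:gaifman}.
Choose $r \geq \rho$ large enough for the induction hypothesis with $d-1$ and quantifier rank $q'+\rho+1$.
Let $\alpha$ imply $\sep_{k,\alpha'}$, where $k \geq 1$ and $\alpha'$ is a $(d-1,r)$-certificate.

Fix a table $R$ on the fingerprints over $k$-tuples.
For a graph $G$ and a $k$-tuple $\bar s$ let $F$ be the corresponding flip, and add a color for every fingerprint.
These colors are quantifier-free definable from $\bar s$.
With their help, the edge relations of $G$ and $F$ are quantifier-free definable from each other.
The relation $y \in B_r^F(x)$ is defined in $G$ by a $\Sigma_1$ formula with parameters $\bar s$.
Consequently,
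\[
\ok_R(\bar s): \quad G[B_r^F(x)] \models \alpha' \text{ for all } x
\]
is a $\Pi_1$ formula.

Rewrite $\varphi$ as a sentence about the colored graph $F$, which does not change its quantifier rank, and apply Lemma~\ref{lem:gaifman}.
Consider one of the resulting sentences \eqref{eq:basic}.
The truth of $\psi(x)$ is a property of $G[B_r^F(x)]$, equipped with the original colors, the fingerprints, and a color for $\{x\}$.
This property is expressed by a sentence of quantifier rank at most $q'+\rho+1$.
By induction, that sentence is equivalent to a $\Sigma_{d+1}$ sentence on colorings of models of $\alpha'$.
Relativize the latter to $B_r^F(x)$ and replace the new colors by their definitions.
The result is a $\Sigma_{d+1}$ formula in $x$ and $\bar s$ that is equivalent to $\psi(x)$ whenever $\ok_R(\bar s)$ holds.

The distance conditions in \eqref{eq:basic} are $\Pi_1$, and $d+1 \geq 2$.
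So \eqref{eq:basic} also becomes $\Sigma_{d+1}$.
We obtain a Boolean combination $\chi_R(\bar s)$ of $\Sigma_{d+1}$ formulas that is equivalent to $\varphi$ whenever $\ok_R(\bar s)$ holds.
In a model of $\alpha$, some $R$ and $\bar s$ satisfy $\ok_R(\bar s)$.
There $\varphi$ is therefore equivalent to the $\Sigma_{d+2}$ sentence $\bigvee_R \exists \bar s.\ \ok_R(\bar s) \wedge \chi_R(\bar s)$.
\end{proof}

Different vertices may call for different flips, whereas a certificate needs a single one.
The next lemma reconciles them.
It is a variant of a conversion lemma of Bonnet et al.\ \cite{BBE25}.

\begin{lemma}[Merging flips]\label{lem:merge}
For every finite set $S$ of vertices of a graph there are a finite $S' \supseteq S$ and an $S'$-flip $F'$ such that adjacent vertices of $F'$ are at distance at most $3$ in every $S$-flip.
\end{lemma}
\begin{proof}
Let $X,Y$ be $S$-classes, possibly equal.
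Call $(x,y) \in X \times Y$ \emph{$e$-linked} if $E(x,y_1) = E(x_1,y_1) = E(x_1,y) = e$ for some $x_1 \in X$ and $y_1 \in Y$.
This notion is symmetric in $x$ and $y$, and every pair is $E(x,y)$-linked.
A pair that is both $0$-linked and $1$-linked is at distance at most $3$ in every $S$-flip: use the $0$-link if $X,Y$ are related in the table, and the $1$-link otherwise.
Call all other pairs \emph{loose}.

For every pair of $S$-classes containing a loose edge, choose one such edge $(u,v)$.
Let $S'$ consist of $S$ and all chosen vertices.
We claim that no pair of $S'$-classes $X' \subseteq X$, $Y' \subseteq Y$ contains both a loose edge $(x,y)$ and a loose non-edge $(x',y')$.
Otherwise put $f = E(x,v) = E(x',v)$ and $g = E(u,y) = E(u,y')$.
\begin{itemize}
\item If $f = g = 1$, then $x',v,u,y'$ is a $1$-link.
\item If $f = g = 0$, then $u,y',x',v$ is a $0$-link.
\item If $f = 1$ and $g = 0$, then $x,y',u,y$ is a $0$-link or $x',v,x,y'$ is a $1$-link, according to the value of $E(x,y')$.
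\item If $f = 0$ and $g = 1$, then $x,v,x',y$ is a $0$-link or $x',y,u,y'$ is a $1$-link, according to the value of $E(x',y)$.
\end{itemize}
Each case contradicts looseness.
Now complement exactly those pairs of $S'$-classes that contain a loose edge.
No edge of the resulting flip is a loose pair.
\end{proof}

\section{Graph Classes of Bounded Rank}\label{sec:rank}

\begin{definition}[Rank, cf.\ \cite{GPSST24}]
A graph class $\C$ \emph{transduces the trees of depth $d$} if there is a formula $\theta(x,y)$, possibly with colors, such that every finite rooted tree of depth at most $d$ is isomorphic, as a graph, to the graph defined by $\theta$ on some subset of some coloring of a member of $\C$.
The \emph{rank} of $\C$ is the supremum of all such $d$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\C$ be a graph class.
\begin{enumerate}[label=(\alph*)]
\item If $\C$ has rank $d < \infty$, then every formula, with or without colors, is equivalent to a $\Sigma_{d+2}$ formula on the colorings of members of $\C$.
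\item If $\C$ is hereditary and has rank at least $d \geq 1$, then some sentence without colors is not equivalent on $\C$ to any $\Sigma_d$ sentence.
\end{enumerate}
In particular, the alternation hierarchy collapses on a hereditary class if and only if its rank is finite.
\end{theorem}

We prove part (a) in this section and part (b) in Section~\ref{sec:lower}.

\subsection{Nests}

\begin{definition}[Nests]
Every graph has a \emph{$(k,m)$-nest of depth $0$}.
A graph $G$ has a \emph{$(k,m)$-nest of depth $d+1$} if some $k$-flip of some induced subgraph of $G$ is a disjoint union of $m$ graphs of radius at most $k$, with vertex sets $A_1, \ldots, A_m$, such that every $G[A_i]$ has a $(k,m)$-nest of depth $d$.
A class is \emph{$d$-deep} if there is $k$ such that, for every $m$, some member has a $(k,m)$-nest of depth $d$.
A graph $G$ is $d$-deep if $\{G\}$ is.
\end{definition}

Unfolding the definition gives a set $A_\eta$ for each node $\eta$ of the complete $m$-ary tree of depth $d$, and a $k$-flip $F_\eta$ of $G[\bigcup_i A_{\eta i}]$ for each inner node.
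Each $A_{\eta i} \subseteq A_\eta$ is a component of $F_\eta$, with all its vertices within distance $k$ of a \emph{center} $v_{\eta i}$.
If $G$ has a nest, so does a finite induced subgraph: inductively keep a finite witness in each $A_i$, together with paths to the center.
Hence being $d$-deep, like edge-stability, depends only on the finite induced subgraphs.

\begin{lemma}\label{lem:deep-rank}
A $d$-deep graph class has rank at least $d$.
A graph class that is not edge-stable has infinite rank.
\end{lemma}
\begin{proof}
Take a $(k,m+1)$-nest of depth $d$.
For each $j < d$, color every vertex of $A_{\eta i}$, where $\eta$ has depth $j$, with its part in $F_\eta$ and with the table of $F_\eta$.
The number of colors does not depend on $m$.
The relation ``$x$ and $y$ lie in a common set $A_\eta$ of depth $j$'' is definable by induction on $j$: within $A_\eta$, the sets $A_{\eta i}$ are the components of $F_\eta$, and they have diameter at most $2k$.
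Represent each inner node $\eta$ of the $m$-ary tree by the center of the spare set $A_{\eta(m+1)}$, and each leaf by its own center.
Color the representatives by depth.
A representative of depth $j+1$ is a child of one of depth $j$ exactly when they lie in a common set of depth $j$.
This transduces the complete $m$-ary tree of depth $d$, and hence all its subtrees.

In a half-graph with colored sides, inclusion of neighborhoods defines a linear order on one side.
List a tree of depth $d$ along this order in preorder, and color the nodes by depth.
The parent of a node is the closest earlier node whose depth is smaller by one.
\end{proof}

\subsection{Finding separating flips}

The next lemma is a version of the finite separator theorem of Gajarsk\'y et al.\ \cite{Flipper23}, and the proof follows their approach.
We include it because we need it under the hypothesis that deep nests are absent.

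\begin{lemma}\label{lem:separator}
Let $M$ be an edge-stable graph that is not $D$-deep for some $D$, and let $N$ be as in Lemma~\ref{lem:mt}.
For all $v \in N \setminus M$ and all $r$ there are a finite $S \subseteq M$ and an $S$-flip $F$ of $N$ with $B_r^F(v) \cap M = \emptyset$.
\end{lemma}
\begin{proof}
The \emph{trace} of a vertex is its set of neighbors in $M$.
Take the formulas $\delta_u$ of Lemma~\ref{lem:mt}(ii), using the same formula for vertices with the same trace.
Let $\delta(u,w)$ be the truth value of $\delta_u(w)$.
It depends only on the traces of $u$ and $w$, and it equals $E(u,w)$ if $u$ or $w$ lies in $M$.

For coheir copies of a tuple containing $u$ and $w$ we have
\begin{equation}\label{eq:copies}
E(u^l, w^{l'}) = \delta(u,w) \qquad \text{for } l < l',
\end{equation}
since $E(u^l,x) \not\leftrightarrow \delta_u(x)$ has no solution in $M$.
Likewise $u^l \neq w^{l'}$ if $u \notin M$.
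If $\delta(u,w) \neq \delta(w,u)$, the copies of $u$ and $w$ would form arbitrarily large half-graphs.
So $\delta$ is symmetric, and \eqref{eq:copies} holds for all $l \neq l'$.

Let $N^*$ be the graph in which distinct $u,w \in N$ are adjacent when $E(u,w) \neq \delta(u,w)$.
The vertices of $M$ are isolated in $N^*$.
Let $L_n$ be the set of vertices at distance exactly $n$ from $v$ in $N^*$.

\medskip\noindent
\underline{Claim:} The vertices of each $L_n$ have only finitely many traces.

\smallskip\noindent
\underline{Proof:}
Let $n \geq 1$ be the least counterexample, and take infinitely many vertices of $L_n$ with distinct traces.
Repeatedly choose a vertex $m_i \in M$ that splits the remaining ones, keep an infinite side, and take $w_i$ from the other side.
After thinning out by Ramsey's theorem, there is $e$ such that $E(m_i,w_j) = e$ for $j > i$, $E(m_i,w_i) = 1-e$, and $E(m_i,w_j)$ is constant for $j < i$.
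By edge-stability this constant is $e$.

Choose shortest paths $v = u_{i,0}, \ldots, u_{i,n} = w_i$ in $N^*$, and put $u_{i,n+1} = m_i$.
Thin out again so that, for each $s < n$, the trace of $u_{i,s}$ does not depend on $i$.
By Ramsey's theorem and the symmetry of $\delta$, we may further assume that
\[
\delta(u_{i,s}, u_{j,s'}) = \gamma(s,s') \qquad \text{whenever $i \neq j$ or $\min(s,s') < n$,}
\]
for a symmetric function $\gamma$.
In particular $\gamma(n,n+1) = e$.

Take coheir copies of all these vertices, and define the \emph{cells} $C_{i,l} = \{u_{i,s}^l \mid 0 \leq s \leq n+1\}$.
The index $s$ partitions their union into $n+2$ parts.
Flip this union with the table $\gamma$.
In the flip, consecutive vertices of a cell are adjacent, so $C_{i,l}$ contains a path from $v^l$ to $m_i$ through all its vertices.
By \eqref{eq:copies}, cells $C_{i,l}$ and $C_{j,l'}$ with $i \neq j$ and $l \neq l'$ are disjoint and have no edge between them.

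Now take the complete $m$-ary tree of depth $D+1$.
Give distinct indices $i$ to its nodes of even depth and distinct indices $l$ to those of odd depth.
Each edge of the tree then names a cell.
For a node $\eta$ of depth at most $D$, let $A_\eta$ be the union of the cells named by the edges below $\eta$.
In the flip, $A_\eta$ induces a graph of radius at most $(D+1)(n+1)$.
The sets of two siblings are disjoint and have no edge between them.
As $m$ is arbitrary, $N$ is $D$-deep, and so is $M$.
This is a contradiction. \hfill$\Diamond$

\medskip
Let $B = L_0 \cup \ldots \cup L_r$.
Choose a finite $S \subseteq M$ that distinguishes the traces occurring in $B$ and contains the parameters of $\delta_u$ for all $u \in B$.
If an $S$-class $X$ meets $B$, relate it to an $S$-class $Y$ exactly when $\delta(u,w) = 1$ for $u \in X \cap B$ and $w \in Y$.
This does not depend on the choice of $u$ and $w$, and it is symmetric when both classes meet $B$.
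Extend the relation symmetrically, leaving all other pairs unrelated.
In the resulting flip $F$, every vertex of $B$ has the same neighbors as in $N^*$.
Hence $B_r^F(v) = B$, which is disjoint from $M$.
\end{proof}

\begin{proposition}\label{prop:cert}
Let $\K$ be an edge-stable class of finite or infinite graphs that is not $(d+1)$-deep.
For every $r$, some $(d,r)$-certificate holds in all members of $\K$.
\end{proposition}
\begin{proof}
We use induction on $d$.
By Ramsey's theorem, a class that is not $1$-deep has members of bounded size.
This settles $d = 0$.

Let $d \geq 1$, and let $U$ be the set of universal sentences true throughout $\K$.
Consider any model $M$ of $U$.
Its finite induced subgraphs occur in members of $\K$, so it is edge-stable and not $(d+1)$-deep.
Take $N$ as in Lemma~\ref{lem:mt}.

We first show that every $v \in N$ admits a finite $S \subseteq M$ and an $S$-flip $F$ such that $N[B_{3r}^F(v)]$ is not $d$-deep.
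If $v \in M$, isolate $v$.
Otherwise choose $F$ by Lemma~\ref{lem:separator} for the radius $6r+1$, and take coheir copies $v^1, v^2, \ldots$ of $v$.
The formula $\dist_F(x,v^l) \leq 6r+1$ has no solution in $M$, so the copies are at pairwise distance greater than $6r+1$ in $F$.
The balls $B_{3r}^F(v^l)$ are therefore disjoint, with no edges of $F$ between them.
They all contain the same finite induced subgraphs of $N$ as $B_{3r}^F(v)$, up to isomorphism.
If $N[B_{3r}^F(v)]$ were $d$-deep, these balls would show that $N$ is $(d+1)$-deep, which it is not.

By induction, $N[B_{3r}^F(v)]$ satisfies a $(d-1,r)$-certificate.
For a fixed flip and certificate, this is a first-order condition on $v$ with parameters in $M$.
By saturation, finitely many triples $(S_i,F_i,\alpha_i)$ cover all $v \in N$.
Apply Lemma~\ref{lem:merge} in $M$ to $\bigcup_i S_i$, and obtain $S'$ and $F'$.
For $v \in M$, the ball $B_r^{F'}(v)$ is contained in every $B_{3r}^{F_i}(v)$.
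It thus induces a model of the $(d-1,r)$-certificate $\alpha' = \bigvee_i \alpha_i$.

We have shown that every model of $U$ satisfies some sentence $\sep_{k,\alpha'}$, where $\alpha'$ is a $(d-1,r)$-certificate.
Any finitely many of these sentences imply a common one: take the largest $k$ and the disjunction of the certificates.
By compactness, a single $\alpha \in U$ implies a single such sentence.
This $\alpha$ is the required certificate.
\end{proof}

\subsection{Rank as the depth of nests}

Say that a colored graph \emph{displays} $[m]^{d+1}$ with quantifier rank $q$ if there are distinct vertices $a_\lambda$, $\lambda \in [m]^{d+1}$, and formulas $\theta_1, \ldots, \theta_d$ of quantifier rank at most $q$ such that $\theta_j(a_\lambda,a_\mu)$ holds exactly when $\lambda|j = \mu|j$.

\begin{lemma}\label{lem:display}
For all $d$ and $q$ there is $r$ with the following property.
For every $(d,r)$-certificate $\alpha$ and every $c$ there is $m$ such that no model of $\alpha$ with $c$ colors displays $[m]^{d+1}$ with quantifier rank $q$.
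\end{lemma}
\begin{proof}
For $d = 0$, let $m$ exceed the size of the models.
Let $d \geq 1$ and take $\rho, q'$ from Lemma~\ref{lem:gaifman}.
Choose $r \geq 5\rho+2$ large enough for the induction hypothesis with $d-1$ and quantifier rank $q'+\rho$.
Let $\alpha$ imply $\sep_{k,\alpha'}$, where $\alpha'$ is a $(d-1,r)$-certificate.
Let $m' \geq 2$ be the bound for $\alpha'$ and the $c$ colors together with the fingerprints over $k$ vertices.

Suppose that a colored model $G$ of $\alpha$ displays $[m]^{d+1}$ for a very large $m$.
Take a flip $F$ witnessing $\sep_{k,\alpha'}$, add the fingerprints as colors, and rewrite the $\theta_j$ as formulas about $F$.
In this fixed colored graph, each $\theta_j(x,y)$ is equivalent to a formula of quantifier rank at most $q'$ evaluated in the $\rho$-neighborhood of $x,y$.
By Lemma~\ref{lem:ramsey}, pass to an $m'$-ary subtree on which all pointed balls $(B_\rho^F(a_\lambda),a_\lambda)$ satisfy the same formulas of quantifier rank $q'$.

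If $\dist_F(a_\lambda,a_\mu) > 2\rho+1$, the neighborhood of the pair is the disjoint union of the two balls.
So $\theta_1$ has the same value on all such pairs.
Hence either all pairs with $\lambda|1 = \mu|1$, or all pairs with $\lambda|1 \neq \mu|1$, are at distance at most $2\rho+1$.
In both cases the leaves below one node of depth $1$ are within distance $4\rho+2$ of one of them, say $a$.
Their $\rho$-neighborhoods lie in $B_r^F(a)$.
Using $\theta_2, \ldots, \theta_d$, the colored graph $G[B_r^F(a)]$ therefore displays $[m']^d$ with quantifier rank $q'+\rho$.
Since it satisfies $\alpha'$, this contradicts the choice of $m'$.
\end{proof}

\begin{theorem}\label{thm:rank}
For a graph class $\C$ and $d \geq 0$ the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $\C$ has rank at most $d$.
\item $\C$ is edge-stable and not $(d+1)$-deep.
\item For every $r$, some $(d,r)$-certificate holds throughout $\C$.
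\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:deep-rank} gives (1)$\Rightarrow$(2), and Proposition~\ref{prop:cert} gives (2)$\Rightarrow$(3).
Suppose that $\C$ transduces the trees of depth $d+1$.
Mark the vertex set of the tree by a further color.
Two leaves of a complete tree of depth $d+1$ have a common ancestor at depth $j$ exactly when their distance is at most $2(d+1-j)$.
So members of $\C$ display $[m]^{d+1}$ for all $m$, with fixed quantifier rank and a fixed number of colors.
By Lemma~\ref{lem:display}, (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For sentences, combine Theorem~\ref{thm:rank} with Proposition~\ref{prop:collapse}.
For a formula $\varphi(x_1,\ldots,x_n)$, take new colors $P_i$ and find a $\Sigma_{d+2}$ equivalent of $\exists \bar x.\ \varphi \wedge \bigwedge_i P_i(x_i)$.
After renaming bound variables, replace every atom $P_i(y)$ in it by $y = x_i$.
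\end{proof}

\begin{example}\label{ex:tight}
The edgeless graphs and the graphs of maximum degree at most one both have rank $1$.
On the former, every formula is a Boolean combination of equalities and sentences ``there are at least $n$ vertices''.
So the hierarchy collapses to $\Sigma_2$.
On the latter, ``every vertex has a neighbor'' is not equivalent to a $\Sigma_2$ sentence.
Indeed, if $\exists \bar x \forall \bar y.\ \psi$ holds in a large perfect matching, it still holds after an isolated vertex is added.
In any instance of $\bar y$, the new vertex can be replaced by an endpoint of an edge that $\bar x \bar y$ does not touch.
Thus the least level of collapse can be $d+1$, and it can be $d+2$.
\end{example}

\section{Alternations that Cannot be Removed}\label{sec:lower}

We now prove Theorem~\ref{thm:main}(b).
Let $\C$ be hereditary and of rank at least $d \geq 1$.
By Theorem~\ref{thm:rank}, either $\C$ is not edge-stable, or it is edge-stable and $d$-deep.
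The difficulty is that the sentence we construct cannot use the colors that were available in the transduction.

\subsection{Classes with large half-graphs}

\begin{proposition}\label{prop:unstable}
If a hereditary class $\C$ is not edge-stable, then for every $n$ some sentence is not equivalent on $\C$ to a $\Sigma_n$ sentence.
\end{proposition}
\begin{proof}
By Ramsey's theorem there are $e_a, e_b \in \{0,1\}$ such that $\C$ contains the following graph $G_w$ for every nonempty word $w$ over $\{a,b\}$.
Its vertices are the positions of $w$.
Two $a$-positions have adjacency $e_a$, and two $b$-positions have adjacency $e_b$.
An $a$-position is adjacent to exactly the later $b$-positions.

For a nonempty binary word $x$, let $c(x)$ result from the substitution $0 \mapsto ab$, $1 \mapsto aab$.
Put $w(x) = a^5 b\, c(x)$ if $e_a = 0$, and $w(x) = c(x)\, a^5$ if $e_a = 1$.
Call two vertices \emph{twins} if they have the same neighbors among the other vertices.
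This is an equivalence relation.
Equal letters are twins exactly when they belong to the same run.
A vertex of the run $a^5$ is not a twin of any $b$-position, because another vertex of that run distinguishes them.
So the run $a^5$ is the only twin class with at least five vertices, and it is definable.

For $p$ in this run, a vertex $y \neq p$ is an $a$-position exactly when $E(p,y) = e_a$.
The letters are therefore definable.
So are the order of the $b$-positions and the number of $a$-positions immediately before each of them.
Hence every first-order sentence about $x$, in the signature with $<$ and the letters, translates into a sentence about $G_{w(x)}$.

Conversely, each vertex of $G_{w(x)}$ is one of at most three copies of a position of $x$, or one of at most six padding vertices.
Adjacency is quantifier-free definable in these terms.
So $\Sigma_n$ sentences about $G_{w(x)}$ translate into $\Sigma_n$ sentences about $x$.
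For every $n$, some first-order sentence about binary words is not equivalent to a $\Sigma_n$ sentence \cite{BK78,Tho82}.
Its translation has the required property.
\end{proof}

\subsection{From nests to templates}

In the rest of this section, a \emph{tree of height $h$} is a finite or countable rooted tree whose leaves all have depth $h$ and whose inner nodes have at least three children.
Its \emph{proper subtrees} are the full subtrees rooted at nodes other than the root.

A \emph{template} $\fT$ of height $h$ consists of a finite nonempty set of \emph{sorts}, a \emph{level} $\ell(\sigma) \in \{0,\ldots,h\}$ for each sort, and values
\[
e(\sigma,\tau,j) = e(\tau,\sigma,j) \in \{0,1\} \qquad \text{for } 0 \leq j \leq \min(\ell(\sigma),\ell(\tau)),
\]
with $e(\sigma,\sigma,\ell(\sigma)) = 0$.
For a tree $t$ of height $h$, the graph $G_\fT(t)$ has a vertex $(\eta,\sigma)$ for every sort $\sigma$ and every node $\eta$ of depth $\ell(\sigma)$.
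The adjacency of $(\eta,\sigma)$ and $(\nu,\tau)$ is $e(\sigma,\tau,|\eta \wedge \nu|)$.

The \emph{root flip} of $G_\fT(t)$ has the sorts as parts and $e(\cdot,\cdot,0)$ as table.
Call $(\sigma,\tau,j)$ \emph{active} if $e(\sigma,\tau,j) \neq e(\sigma,\tau,0)$.
Join two sorts if they occur together in an active triple, and call the connected components \emph{blocks}.
The \emph{scope} of a block is the least number that is the level of one of its sorts or the last entry of one of its active triples.
A block of scope $0$ is a single sort of level $0$.
We regard a block $\fS$ of scope $i$ as a template of height $h-i$, by subtracting $i$ from all levels and from the argument $j$ and dropping negative arguments.

\begin{lemma}\label{lem:components}
\begin{enumerate}[label=(\roman*)]
\item The components of the root flip of $G_\fT(t)$ correspond to the pairs of a block $\fS$ and a node $\eta$ whose depth is the scope of $\fS$. The component consists of the vertices with sorts in $\fS$ at or below $\eta$. It induces the graph $G_\fS(t_\eta)$ in $G_\fT(t)$, where $t_\eta$ is the subtree at $\eta$.
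\item Let $h \geq 1$. A \emph{sample} is a tuple listing, sort by sort, the vertices on three branches through different children of the root. An isomorphism $G_\fT(t) \to G_\fT(t')$ that maps a sample to a sample is also an isomorphism of the root flips.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Edges of the root flip come from active triples, so no edge leaves one of the described sets.
Let $(\sigma,\tau,j)$ be active and let $\zeta$ be a node of depth $j$.
All vertices of sorts $\sigma$ and $\tau$ at or below $\zeta$ lie in one component.
If one of the two sorts has level $j$, its vertex at $\zeta$ is adjacent to all the others.
Otherwise, vertices of sorts $\sigma$ and $\tau$ below different children of $\zeta$ are adjacent, and $\zeta$ has at least three children.

It follows that the vertices of a block on any one branch lie in one component.
By the definition of scope, there is also a sort of $\fS$ whose vertices at or below $\eta$ all lie in one component.
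Every branch through $\eta$ contains one of these vertices.
So the described set is connected.

(ii) For a vertex $x$ of sort $\sigma$, the value $e(\sigma,\tau,0)$ is the majority of the adjacencies of $x$ to the three entries of sort $\tau$ in the sample.
The isomorphism therefore preserves the row $e(\sigma,\cdot,0)$.
By symmetry, $e(\sigma,\tau,0)$ depends only on the rows of $\sigma$ and $\tau$.
\end{proof}

Every template of height $0$ is \emph{full}.
A template of positive height is \emph{full} if it has a full block of scope $1$.

\begin{lemma}\label{lem:template}
If a hereditary class $\C$ is edge-stable and $d$-deep, there is a full template $\fT$ of height $d$ such that $G_\fT(t) \in \C$ for all finite trees $t$ of height $d$.
\end{lemma}
\begin{proof}
Take $(k,m)$-nests of depth $d$ with $k$ fixed and $m$ arbitrarily large.
For a leaf $\lambda$ put $X_\lambda^d = \{v_\lambda\}$.
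For $j = d-1, \ldots, 1$, obtain $X_\lambda^j$ from $X_\lambda^{j+1}$ by adding, for each of its vertices, a path of length at most $k$ to $v_{\lambda|j}$ in $F_{\lambda|(j-1)}$.
Then $X_\lambda^j \subseteq A_{\lambda|j}$ contains $v_{\lambda|j}$, is connected in $F_{\lambda|(j-1)}$, and has bounded size.
Enumerate $X_\lambda^1$ without repetitions as a tuple $c_\lambda$.

Label a pair $\lambda \leq \mu$ with the equalities and adjacencies among the entries of $c_\lambda c_\mu$, and with the following data for every $j$: the coordinates of $X_\lambda^j$ and of $v_{\lambda|j}$ in $c_\lambda$, the parts of the vertices of $X_\lambda^j$ in $F_{\lambda|(j-1)}$, and the table of that flip.
By Lemma~\ref{lem:ramsey}, we may assume that the label depends only on $|\lambda \wedge \mu|$.
By the pigeonhole principle, we may assume that this dependence is the same for arbitrarily large $m$.

The sorts will be the coordinates of the tuples.
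Suppose that $c_\lambda^\sigma = c_\mu^\tau$ for some $\lambda < \mu$ with $|\lambda \wedge \mu| = j$.
Considering three leaves that meet pairwise at depth $j$ shows that $\sigma = \tau$.
By transitivity, coordinate $\sigma$ is then constant below every node of depth $j$.
Let $\ell(\sigma)$ be the least depth for which this constancy holds.
The distinct entries of the tuples now correspond bijectively to the pairs $(\eta,\sigma)$ with $\eta$ of depth $\ell(\sigma)$.

If $|\lambda \wedge \mu| = j < \min(\ell(\sigma),\ell(\tau))$, then $E(c_\lambda^\sigma,c_\mu^\tau)$ has the same value for $\lambda < \mu$ and for $\lambda > \mu$.
Otherwise many leaves meeting pairwise at depth $j$ would give a large half-graph.
Call this value $e(\sigma,\tau,j)$.
For $j = \min(\ell(\sigma),\ell(\tau))$ put $e(\sigma,\tau,j) = E(c_\lambda^\sigma,c_\lambda^\tau)$.
This defines $\fT$.
As $\C$ is hereditary and $m$ is unbounded, all finite graphs $G_\fT(t)$ lie in $\C$.

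It remains to show that $\fT$ is full.
Let $\Omega_j$ be the set of coordinates of $X_\lambda^j$, so that $\Omega_1 \supseteq \ldots \supseteq \Omega_d$.
Different children of a node $\eta$ of depth $j-1$ give different components of $F_\eta$.
Hence all sorts in $\Omega_j$ have level at least $j$, and on $\Omega_j$ the table of $F_\eta$ agrees with $e(\cdot,\cdot,j-1)$.
The sort of $v_{\lambda|j}$ has level exactly $j$.
Since $X_\lambda^j$ is connected in $F_{\lambda|(j-1)}$, the set $\Omega_j$ is connected by pairs $\sigma,\tau$ with
\[
e\bigl(\sigma,\tau,\min(\ell(\sigma),\ell(\tau))\bigr) \neq e(\sigma,\tau,j-1).
\]
Thus $\Omega_1$ lies in a block of $\fT$ of scope $1$.
Within that block, $\Omega_2$ lies in a block of scope $1$, and so on for $d$ steps.
\end{proof}

\subsection{Counting nested fingerprints}

We view a tree as a structure with the binary relations $|\eta \wedge \nu| \geq j$, one for each $j$ up to its height.
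Write $t \Rrightarrow_n t'$ if every $\Sigma_n$ sentence true in $t$ is true in $t'$.
We use the usual composition property.
If the subtrees at the children of the two roots can be matched so that $\Rrightarrow_n$ holds for each pair, then $t \Rrightarrow_n t'$.
This remains true if identical matched subtrees carry identical constants.
To see this, play the Ehrenfeucht--Fra\"iss\'e game for $n$ quantifier blocks separately in each matched pair.

The trees below are of the kind used by Chandra and Harel \cite{CH82}.
Each is described by a set of trees of smaller height, much like the nested fingerprints of \cite{SVW16}.
Without colors we may be unable to recover this set from the graph.
However, there are exponentially many sets and only polynomially many ways to choose a sample, and this is enough.

\begin{lemma}\label{lem:count}
Let $\fT$ be a full template of height $h \geq 1$, and let $\varepsilon > 0$.
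There are arbitrarily large finite families $\T$ of trees of height $h$, each with a distinguished member $t^*$, such that
\begin{enumerate}[label=(\roman*)]
\item the graphs $G_\fT(t)$, $t \in \T$, are pairwise non-isomorphic,
\item $t \Rrightarrow_h t^*$ for all $t \in \T$,
\item the proper subtrees of the members of $\T$ have at most $\varepsilon|\T|$ isomorphism types.
\end{enumerate}
\end{lemma}
\begin{proof}
For $h = 1$, take many finite stars of different sizes, and let $t^*$ be the infinite star.
Since $\fT$ has a sort of level $1$, the graphs have different sizes.
Every finite star embeds into $t^*$, which gives (ii).

Now let $\fT$ have height $h+1$ and $s$ sorts, and let $\fT'$ be a full block of scope $1$.
Apply the induction hypothesis to $\fT'$ with $1/(4s)$ in place of $\varepsilon$.
We obtain a family $\T'$ of large size $n$ with distinguished member $t^*$.
We identify graphs with their isomorphism types.

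For $t \in \T'$ let $\kappa(t) = G_{\fT'}(t)$.
Let $\Gamma(t)$ be the set of graphs $G_\fS(t)$, where $\fS$ ranges over the blocks of $\fT$ of scope $1$.
Then $\kappa$ is injective, $\kappa(t) \in \Gamma(t)$, and $|\Gamma(t)| \leq s$.
Let $\Delta$ consist of the one-vertex graph and of all graphs $G_\fS(y)$, where $\fS$ is a block of scope at least $2$ and $y$ is a proper subtree, of the appropriate height, of a member of $\T'$.
Then $|\Delta| \leq n/4+1$.

Discard all $t$ with $\kappa(t) \in \Delta \cup \Gamma(t^*)$.
For large $n$, at least $n/2$ trees remain.
Join two of them, $t$ and $t'$, if $\kappa(t) \in \Gamma(t')$ or $\kappa(t') \in \Gamma(t)$.
The resulting graph has average degree at most $2s$.
By Tur\'an's theorem it has an independent set $I$ with $|I| \geq n/(4s+2)$.
For $J \subseteq I$, let $t_J$ consist of a root above countably infinitely many copies of each tree in $J \cup \{t^*\}$.

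\medskip\noindent
\underline{Claim I:} The graphs $G_\fT(t_J)$ have at least $2^{|I|}/p(n)$ isomorphism types, for a polynomial $p$ depending only on $\fT$.

\smallskip\noindent
\underline{Proof:}
By Lemma~\ref{lem:components}(i) and the choice of $I$, a tree $t \in I$ belongs to $J$ exactly when some component of the root flip induces $\kappa(t)$ in $G_\fT(t_J)$.
By Lemma~\ref{lem:components}(ii), the isomorphism type of $G_\fT(t_J)$ together with a sample therefore determines $J$.
So the number of $J'$ with $G_\fT(t_{J'}) \cong G_\fT(t_J)$ is at most the number of orbits of $3s$-tuples in $G_\fT(t_J)$.

Automorphisms of $t_J$ induce automorphisms of the graph.
Up to these, a tuple is determined by its sorts, the depths at which its nodes meet, and the isomorphism types of the subtrees at all ancestors of its nodes.
The proper subtrees of $t_J$ have at most $2n$ types.
Hence the number of orbits is polynomial in $n$. \hfill$\Diamond$

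\medskip\noindent
\underline{Claim II:} $t_J \Rrightarrow_{h+1} t_I$ for all $J \subseteq I$.

\smallskip\noindent
\underline{Proof:}
Regard $t_J$ as a substructure of $t_I$.
Suppose that a $\Pi_h$ formula $\psi(\bar x)$ holds of $\bar a$ in $t_J$.
Match the subtrees at the children of the root of $t_I$ with those of $t_J$ as follows.
The finitely many that meet $\bar a$ are matched with themselves.
The other copies of each $t \in J$ are matched with copies of $t$.
All remaining subtrees are matched with copies of $t^*$.
By (ii) for $\T'$ and composition, $(t_I,\bar a) \Rrightarrow_h (t_J,\bar a)$.
So the $\Sigma_h$ formula $\neg\psi(\bar a)$ cannot hold in $t_I$. \hfill$\Diamond$

\medskip
Choose one $t_J$ for each isomorphism type of $G_\fT(t_J)$, making sure to include $t_I$ as the distinguished member.
This family satisfies (i) and (ii).
Its size is at least $2^{n/(4s+2)}/p(n)$, while its proper subtrees have at most $2n$ types.
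For large $n$ it is therefore as large as we wish and satisfies (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Proposition~\ref{prop:unstable} and Theorem~\ref{thm:rank}, we may assume that $\C$ is edge-stable and $d$-deep.
Take $\fT$ from Lemma~\ref{lem:template}.
Lemma~\ref{lem:count} gives trees $t \Rrightarrow_d t^*$, each with finitely many types of subtrees, whose graphs $G = G_\fT(t)$ and $G^* = G_\fT(t^*)$ are not isomorphic.

Both graphs are at most countable and have finitely many orbits of $n$-tuples for every $n$.
By the Ryll-Nardzewski theorem \cite{TZ12}, each is determined up to isomorphism, among such graphs, by its first-order theory.
So some sentence $\varphi$ is true in $G$ and false in $G^*$.

Suppose that $\varphi$ is equivalent on $\C$ to a $\Sigma_d$ sentence $\psi$.
A sentence about $G_\fT(\cdot)$ translates into a sentence about the tree with the same quantifier rank and the same level $\Sigma_n$: replace each vertex by a node and distinguish finitely many cases for its sort.
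Replacing all infinite multiplicities of isomorphic sibling subtrees by a sufficiently large finite number preserves all sentences of a given quantifier rank.
The resulting finite graphs lie in $\C$.
Therefore $\varphi \leftrightarrow \psi$ holds in $G$ and in $G^*$.
Now $\psi$ holds in $G$, and $t \Rrightarrow_d t^*$ shows that it holds in $G^*$.
Hence $\varphi$ holds in $G^*$, a contradiction.
\end{proof}

\section{Related and Future Work}\label{sec:related}

Sturm, Voigt, and Weidenbach \cite{SVW16} use separation and fingerprints to decide satisfiability.
Voigt extends this to many further fragments \cite{Voi19}, and shows that the transposition of quantifiers can have non-elementary cost \cite{Voi17}.
In these works separation is a property of the formula.
Here the formula is arbitrary, and separation is a property of the class of graphs.

The closest earlier result is that of Gajarsk\'y et al.\ \cite{GPSST24}.
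For sparse classes of bounded tree rank they obtain a collapse to a level linear in the tree rank.
They use locality and a game in which boundedly many vertices are deleted in each round, and the number of rounds does not depend on the radius.
Proposition~\ref{prop:collapse} follows this plan, with flips in place of deletions.
The universal sentences in our certificates are what keeps the cost at one alternation per round.

Flips characterize monadic stability through the Flipper game \cite{Flipper23}, in which the number of rounds may grow with the radius.
The model theory behind this goes back to the tree decompositions of Baldwin and Shelah \cite{BS85}.
Theorem~\ref{thm:rank} identifies the classes for which a fixed number of rounds suffices when each round may use boundedly many parameters.
Our templates are close to the tree-models that define shrub-depth \cite{GHNOO19}.

Proposition~\ref{prop:cert} relies on compactness, so we obtain no explicit bound on the length of the $\Sigma_{d+2}$ formulas.
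In particular, we do not settle the algorithmic question raised in \cite{GPSST24}, namely which hereditary classes admit fixed-parameter model checking with elementary dependence on the formula.
That would require quantitative bounds on certificates and an efficient way to find the flips.
It also remains to describe which classes of rank $d$ already collapse to $\Sigma_{d+1}$, and to extend the results to relations of higher arity.

\end{document}
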